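\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}[1]{\Z/{#1}\Z}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\GapHom}{\mathsf{Gap}\text{1-HomLoc}}
\newcommand{\GapCoh}{\mathsf{Gap}\text{1-CohoLoc}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Inapproximability of Homology Localization\\ on Triangulated Surfaces}
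\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grochow and Tucker-Foltz (SoCG 2018) proved that 1-Homology Localization on cell decompositions of closed surfaces is Unique Games-complete. For triangulations their construction lost most of the inapproximability gap. We determine the optimal gap on simplicial triangulations, for both homology and cohomology, over large cyclic groups.

For homology the threshold is $1/3$. A spanning tree yields a representative of any class on about a third of the edges. We prove that, under randomized reductions, it is $\NP$-hard to distinguish classes that can be represented on an $\varepsilon$ fraction of the edges from classes that need a $1/3-\delta$ fraction. For fixed $\delta$ this holds over $\ZZ{k}$ once $\log k$ is of order $1/\varepsilon$, which is the best possible order. It also holds over $\Z$, $\Q$ and $\R$. For faces with at most $d$ sides the threshold is $1-2/d$.

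For cohomology, and for Maximum Section of a Covering Space, the entire Unique Games gap survives on triangulations. This reduction is deterministic and works for every structure group. Our hardness statements use the recent proof of the Unique Games Conjecture; the reductions are independent of it.
\end{abstract}

\section{Introduction}

Given a 1-cycle on a surface, 1-Homology Localization asks for a homologous cycle supported on as few edges as possible. To add a boundary is to choose a coefficient for each face, and to remove an edge from the support is to satisfy an equation between the two faces containing it. So the problem is a unique game on the dual graph.

Grochow and Tucker-Foltz \cite{GT} proved that these games are as hard as any. Their main theorem says that Khot's Unique Games Conjecture (UGC) \cite{khot} is equivalent to the following statement: for all $\varepsilon,\delta>0$ there is a $k$ for which it is $\NP$-hard to tell whether a class over $\ZZ{k}$ can be represented on an $\varepsilon$ fraction of the edges or needs a $1-\delta$ fraction. Their surfaces come from embeddings of graphs with a single face, and are far from simplicial. Triangulating that face left them with a factor of only $7/6$, and they remarked that it did not seem possible to keep the whole gap in this way.

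Two things have happened since. Borradaile, Maxwell and Nayyeri \cite{BMN} showed that the UGC rules out every constant approximation factor on triangulated surfaces, already over $\ZZ{2}$. And in September 2026 OpenAI released a proof of the UGC \cite{UGT}. An unbounded ratio, however, does not give an absolute gap, since both optima may be tiny. This leaves open what the main theorem of \cite{GT} should say for triangulations: if a class has a very sparse representative, how sparse a representative can one find?

We answer this question, and the answers for homology and cohomology are different. We show:
\begin{itemize}
\item For 1-Homology Localization over $\ZZ{k}$ on triangulated surfaces, it is $\NP$-hard under randomized reductions to distinguish
\[
\text{optimum}\le\varepsilon \qquad\text{from}\qquad \text{optimum}\ge \frac13-\frac{30}{\varepsilon\log_2 k},
\]
where the optimum is measured as a fraction of the edges. The constant $1/3$ is optimal. For faces with at most $d$ sides the optimal constant is $1-2/d$ (Theorem~\ref{thm:hom}). The same thresholds hold over $\Z$, $\Q$ and $\R$ (Corollary~\ref{cor:Z}).

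\item For 1-Cohomology Localization on triangulated surfaces, the full gap of $\varepsilon$ versus $1-\delta$ is $\NP$-hard for large $k$. The reduction applies to Maximum Section of a $G$-Covering Space for every permutation group $G$, which also removes the hypothesis on commutators from the non-Abelian theorem of \cite{GT}. For double covers, the Goemans--Williamson ratio is optimal (Theorem~\ref{thm:section}, Corollary~\ref{cor:coho}).

\item For each fixed $k\ge2$, the homology threshold has order $\min\{1,\sqrt{\varepsilon\log k}\}$ (Theorem~\ref{thm:smallk}). Thus the first result needs $\varepsilon\log k$ to be large.
\end{itemize}

We use \cite{UGT} only to supply the hypothesis of known hardness results for linear equations. A reader who prefers not to rely on it may read ``$\NP$-hard'' throughout as ``$\NP$-hard assuming the UGC.'' We have not been able to derandomize the first result; see Section~\ref{sec:future}.

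\subsection{Related work}

Over $\ZZ{2}$, exact 1-Homology Localization on surfaces is $\NP$-hard, and it is solvable in polynomial time for fixed genus \cite{CEN}. Chen and Freedman \cite{CF} ruled out constant-factor approximation in higher dimensions and asked about surfaces. Their question is answered by \cite{BMN} together with \cite{UGT}, and we claim no credit for that consequence. Over $\Z$, minimizing the 1-norm on an orientable surface is easy \cite{DHK}. As in \cite{GT}, we minimize the size of the support.

The dual graph of a triangulation is cubic, so we need hard unique games of degree three. Degree reduction by expanders \cite{PY} loses a constant factor in the gap. Degree reduction by random sampling goes back to Trevisan \cite{trevisan}. Lee and Manurangsi \cite{LM} (see also \cite{MZ}) use a union bound over all assignments to turn soundness $k^{-\nu}$ into soundness about $2/(\nu d)$ at large degree $d$. For unique games with completeness $1-\varepsilon$, the algorithm of \cite{CMM} forces $\nu=O(\varepsilon)$, so that bound says nothing unless $d=\Omega(1/\varepsilon)$. Buhai et al.\ \cite{BGH} give a finer union bound for Max-Cut at large degree, using the structure of the hard instances.

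Our analysis weights each assignment by the frequencies of its labels. It applies to every unique game and every $d\ge3$, and the resulting soundness does not depend on the alphabet. The count is in the spirit of the entropy inequalities for random regular graphs; see \cite{BS}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes definitions and states the results we quote. Section~\ref{sec:section} treats covering spaces and cohomology. Section~\ref{sec:hom}, which is independent of it, proves the threshold for homology. Section~\ref{sec:small} treats small coefficient groups, and Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base 2.

\subsection{Unique games and inapproximability}

Let $G$ be a group of permutations of a finite set $\Sigma$. A \emph{$G$-game} $\Phi$ is a directed multigraph without loops or isolated vertices, with an element $\pi_e\in G$ on each edge. An assignment $x\colon V(\Phi)\to\Sigma$ \emph{satisfies} $e=(u,v)$ if $x_v=\pi_e x_u$. Reversing an edge inverts its permutation; degrees, walks and cycles ignore directions, and two parallel edges form a cycle of length 2. The \emph{value} $\val(\Phi)$ is the largest fraction of edges satisfied by one assignment.

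For an Abelian group $A$, possibly infinite, an \emph{$A$-game} has $\Sigma=A$ and constraints $x_u-x_v=c_e$. These are the instances of $\Gamma$-Max-2Lin$(A)$.

\begin{observation}\label{obs:round}
For each vertex $v$ of $\Phi$, let $\mu_v\colon\Sigma\to[0,1]$ have sum at most 1. For $e=(u,v)$ put $s_e(\mu)=\sum_a\mu_u(a)\mu_v(\pi_e a)$. Then the average of $s_e(\mu)$ over all edges is at most $\val(\Phi)$.
\end{observation}

\begin{proof}
Increase each $\mu_v$ to a probability distribution and draw the labels independently.
\end{proof}

Let $\Lambda_\rho(\mu)=\Pr[g\ge t,\ g'\ge t]$, where $g,g'$ are standard Gaussians with correlation $\rho$ and $\Pr[g\ge t]=\mu$. The next two theorems were proved assuming the UGC, which is the main theorem of \cite{UGT}.

\begin{theorem}[Khot, Kindler, Mossel and O'Donnell \cite{KKMO}, with \cite{MOO}]\label{thm:KKMO}
For all $k\ge2$, $0<\rho<1$ and sufficiently small $\eta>0$, it is $\NP$-hard to distinguish $\ZZ{k}$-games of value at least $\rho+(1-\rho)/k-\eta$ from those of value at most $k\Lambda_\rho(1/k)+\eta$.\footnote{As usual, weights are removed by rounding and repeating edges. Loops have arbitrarily small total weight in this construction and are discarded. Both changes are absorbed in $\eta$.}
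\end{theorem}

Hypercontractivity gives $\Lambda_\rho(\mu)\le\mu^{2/(1+\rho)}$ (see \cite{odonnell}). Taking $\rho=1-\varepsilon/2$, we find that for all $k\ge2$ and $0<\varepsilon<1$ it is $\NP$-hard to distinguish $\ZZ{k}$-games with
\begin{equation}\label{eq:start}
\val(\Phi)\ge1-\varepsilon/2\qquad\text{from those with}\qquad \val(\Phi)\le k^{-\varepsilon/4},
\end{equation}
provided the first bound exceeds the second.

\begin{theorem}[O'Donnell, Wu and Zhou \cite{OWZ}]\label{thm:OWZ}
For all small $\varepsilon,\delta>0$ there is a $k$ such that it is $\NP$-hard to distinguish $\Z$-games of value at least $1-\varepsilon$ from $\Z$-games whose reduction modulo $k$ has value at most $\delta$.
\end{theorem}

A \emph{randomized reduction} will always map yes-instances to yes-instances, and will map no-instances to no-instances with probability at least $2/3$. A polynomial-time algorithm for a problem that is $\NP$-hard in this sense gives $\NP\subseteq\mathsf{coRP}$, and hence $\NP=\mathsf{ZPP}$.

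\subsection{Surfaces, covering spaces, and (co)homology}

A \emph{surface} is closed, connected and oriented unless we say otherwise. A \emph{triangulation} is always a simplicial complex.

We use one operation several times. Take two vertex-disjoint triangles with no edge between them. To join them by a \emph{tube} is to remove their interiors and attach a cylinder along their boundaries, respecting orientations. The cylinder has six triangles, six new edges and no new vertices.

\begin{problem}[1-Homology Localization]
Given a cell decomposition $X$ of a surface and a 1-cycle $z$ with coefficients in $A$, find a 2-chain $y$ attaining
\[
\opt(X,z)=\min_y\frac{|\supp(z-\partial y)|}{|E(X)|}.
\]
For $\varepsilon<s$, the problem $\GapHom_{\varepsilon,s}$ is to distinguish $\opt\le\varepsilon$ (yes) from $\opt\ge s$ (no).
\end{problem}

If the edge $e$ has the face $u$ on its left and $v$ on its right, its coefficient in $z-\partial y$ is $z_e-y_u+y_v$. So $1-\opt(X,z)$ is the largest satisfiable fraction of the equations $y_u-y_v=z_e$ on the dual graph.

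\begin{observation}\label{obs:tree}
If $X$ has $m$ edges and every face has at most $d$ sides, then one can find in polynomial time a cycle homologous to $z$ with at most $(1-2/d)m+1$ edges.
\end{observation}

\begin{proof}
There are at least $2m/d$ faces. Satisfy the equations on a spanning tree of the dual graph.
\end{proof}

A triangle in a $G$-game is \emph{flat} if the product of the permutations around it is the identity. Equivalently, there are $h_w\in G$, one for each of its vertices, with $\pi_{ww'}=h_{w'}h_w^{-1}$ on its edges. A $G$-covering space of a triangulated surface is specified by a $G$-game on the 1-skeleton in which every face is flat. A choice of one point in the fiber over each vertex extends continuously over exactly the satisfied edges \cite{GT}.

\begin{problem}[Maximum Section of a $G$-Covering Space]
Given a triangulated surface and a $G$-game on its 1-skeleton with all faces flat, satisfy as many edges as possible.
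\end{problem}

For an $A$-game, flatness says that $(c_e)$ is a 1-cocycle. An assignment $x$ then violates exactly the support of the cohomologous cocycle $(c_e-x_u+x_v)$. Minimizing this support is \emph{1-Cohomology Localization}. Its optimum, as a fraction of the edges, is $1-\val$, and we define $\GapCoh_{\varepsilon,s}$ as above.

\section{Maximum Section on triangulations of 2-manifolds has the full Unique Games gap}\label{sec:section}

\begin{theorem}\label{thm:section}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ be any group of permutations of a finite set, and let $\eta>0$. There is a deterministic polynomial-time map from $G$-games $\Phi$ to $G$-covering spaces $\Phi'$ of triangulated surfaces such that
\[
\val(\Phi)^2-\eta\le\val(\Phi')\le2\val(\Phi)+\eta .
\]
\item[(b)] Theorem~\ref{thm:KKMO} holds, with the same parameters, for $\ZZ{k}$-covering spaces of triangulated surfaces.
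\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:coho}
For all $\varepsilon,\delta\in(0,1/2)$ and all sufficiently large $k$, $\GapCoh_{\varepsilon,1-\delta}$ over $\ZZ{k}$ is $\NP$-hard on triangulated surfaces. Maximum Section of a double cover of a triangulated surface is $\NP$-hard to approximate within any ratio better than the ratio $0.878\ldots$ achieved in \cite{GW}.
\end{corollary}

\begin{proof}
The first claim follows from part (b) as in \eqref{eq:start}. For $k=2$, the two values in Theorem~\ref{thm:KKMO} tend to $(1+\rho)/2$ and $1-\arccos(\rho)/\pi$ as $\eta\to0$. The least ratio of the second to the first is the Goemans--Williamson constant.
\end{proof}

The idea is to make the hard constraints themselves come in flat triangles, so that few extra edges are needed.

\begin{definition}
A \emph{square test} on variables $V$ consists of a random element $\omega$ and, for each $\omega$, a distribution on $V\times G$, all given explicitly. The test draws $\omega$, then two conditionally independent pairs $(v,g)$ and $(v',g')$, and accepts $x$ if $gx_v=g'x_{v'}$. Its value is its largest acceptance probability.

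A \emph{triangle game} is a $G$-game on a vertex set $V_0\sqcup V_1\sqcup V_2$ whose edges are partitioned into flat triangles, each with one vertex in each part. Parallel edges are allowed.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Lemmas~\ref{lem:triangle} and~\ref{lem:simple} and Proposition~\ref{prop:unpinch} below give deterministic polynomial-time reductions
\[
\text{square tests}\ \le\ \text{triangle games}\ \le\ \text{simple triangle games}\ \le\ \text{covering spaces of triangulations},
\]
each changing the value by an arbitrarily small constant. So it suffices to produce square tests.

(a) Let $\omega$ be a vertex $u$, chosen with probability proportional to its degree. Given $u$, choose a uniform edge at $u$, write its constraint as $x_u=gx_v$, and output $(v,g)$. Fix $x$, and let $P_u$ be the distribution of $gx_v$ given $u$. The acceptance probability is $\alpha=\E_u\sum_aP_u(a)^2$.

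The fraction of edges of $\Phi$ satisfied by $x$ is $\E_uP_u(x_u)$, and $\alpha$ is at least its square. In the other direction, let $y_u$ maximize $P_u$, so that $\alpha\le\E_uP_u(y_u)$. Give each vertex $u$ the label $x_u$ or $y_u$, independently and uniformly. An edge $(u,v)$ receives each of the pairs $(y_u,x_v)$ and $(x_u,y_v)$ from one of four equally likely choices. The expected fraction of satisfied edges is therefore at least $\frac12\E_uP_u(y_u)$, and $\alpha\le2\val(\Phi)$.

(b) The verifier that proves Theorem~\ref{thm:KKMO} in \cite{KKMO} works as follows. It picks a vertex $u$ of an outer unique game, two independent neighbors of $u$, and two $\rho$-correlated uniform strings over $\ZZ{k}$. It reads the folded table of each neighbor at the corresponding string, with coordinates permuted by the outer constraint, and accepts if the answers agree. Because of folding, each answer is a variable plus a known constant. The two strings can be drawn as independent $\sqrt\rho$-correlated copies of one uniform string $\xi$. So this verifier is a square test with $\omega=(u,\xi)$.
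\end{proof}

\begin{lemma}\label{lem:triangle}
For each $\eta>0$, a square test can be converted into a triangle game whose value differs by at most $\eta$.
\end{lemma}

\begin{proof}
Take three copies $x^0,x^1,x^2$ of the variables. Draw $\omega$ and three conditionally independent pairs $(v_i,g_i)$, and impose the three constraints $g_ix^i_{v_i}=g_jx^j_{v_j}$ for $i<j$. They form a flat triangle.

Let $P^i_\omega$ be the distribution of $gx^i_v$ given $\omega$. The constraint for $i,j$ holds with probability
\[
\E_\omega\langle P^i_\omega,P^j_\omega\rangle\le\tfrac12\E_\omega\|P^i_\omega\|_2^2+\tfrac12\E_\omega\|P^j_\omega\|_2^2 .
\]
This is at most the value of the test, with equality when all three copies carry the same optimal assignment. Finally, round the probabilities of the triangles and replace them by multiplicities.
\end{proof}

To remove parallel edges we place triangles along arithmetic progressions, as Ruzsa and Szemer\'edi did \cite{RS}. We take the differences from parabolas in order to preserve the value.

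\begin{lemma}\label{lem:simple}
For each $\eta>0$, a triangle game can be converted into a triangle game on a simple graph whose value differs by at most $\eta$.
\end{lemma}

\begin{proof}
Number the triangles $\tau=1,\dots,T$, and let $p$ be the least odd prime above $\max\{T,\eta^{-2}\}$. The sets $S_\tau=\{(r,r^2+\tau):r\in\F_p\}\subseteq\F_p^2$ are pairwise disjoint. The average of a nontrivial character of $\F_p^2$ over $S_\tau$ is zero or a normalized quadratic Gauss sum, so its absolute value is at most $p^{-1/2}$.

Replace each vertex $v$ by $\{v\}\times\F_p^2$. Replace the triangle $\tau$, with vertices $v_i\in V_i$, by the triangles
\[
(v_0,w),\quad(v_1,w+\sigma),\quad(v_2,w+2\sigma)\qquad(w\in\F_p^2,\ \sigma\in S_\tau),
\]
each carrying the constraints of $\tau$. Any two vertices of a new triangle determine $\sigma$, and hence $\tau$ and $w$. So the new graph is simple. Copying an assignment shows that the value has not decreased.

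Given an assignment to the new game, let $f_{v,a}(w)$ indicate that $(v,w)$ has label $a$, and let $\mu_v(a)$ be its mean. Let $e=(u,v)$ be an edge of $\tau$. For the appropriate $j\in\{\pm1,\pm2\}$, the fraction of satisfied copies of $e$ is
\[
\sum_a\E_{w,\sigma}\,f_{u,a}(w)f_{v,\pi_ea}(w+j\sigma)\le s_e(\mu)+p^{-1/2}\sum_a\sqrt{\mu_u(a)\mu_v(\pi_ea)}\le s_e(\mu)+\eta,
\]
by Fourier expansion, Parseval's identity and Cauchy--Schwarz. Now apply Observation~\ref{obs:round}.
\end{proof}

\begin{proposition}\label{prop:unpinch}
For each $\eta>0$, a triangle game on a simple graph can be converted into a $G$-covering space of a triangulated surface whose value differs by at most $\eta$.
\end{proposition}

\begin{proof}
Suppose there are $T$ triangles, and fix an integer $t\ge\max\{2,11/\eta\}$. Replace each vertex $v$ by $\{v\}\times\ZZ{t}$, and each edge by the $t^2$ edges of a complete bipartite graph with the same constraint. By Observation~\ref{obs:round}, this preserves the value exactly. There are now $3t^2T$ edges.

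Each triangle $v_0v_1v_2$ has become a copy of $K_{t,t,t}$, which triangulates a surface \cite{RY,white}. Explicitly, take the faces $\big((v_0,i),(v_1,j),(v_2,l)\big)$ with $i+j+l=0$, oriented as written, and those with $i+j+l=1$, oriented oppositely. Each edge lies in one face of each kind. Two steps along the link of a vertex shift an index by 1, so the link is one cycle of length $2t$. All faces are flat.

These $T$ surfaces share vertices but no edges. Their union is an oriented simplicial complex in which the link of every vertex is a disjoint union of cycles, with $3tT$ such cycles in all.

Suppose the link of $v$ has more than one cycle. Choose oriented faces $(v,a,b)$ and $(v,a',b')$ from different cycles, so that $a,b,a',b'$ are distinct. Add two new vertices $r,r'$ and replace these two faces by
\[
(r,b',v),\ (r,v,a),\ (r,a,b),\ (r,b,r'),\qquad (r',b,v),\ (r',v,a'),\ (r',a',b'),\ (r',b',r).
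\]
The eight new faces have the same oriented boundary as the two old ones. All old edges remain, and there are nine new ones. The links change as follows.
\begin{itemize}
\item At $v$, the edges $ab$ and $a'b'$ are replaced by the paths $a\,r\,b'$ and $a'r'b$. This merges two cycles.
\item At $a$, the edge $vb$ becomes the path $v\,r\,b$. At $b$, the edge $av$ becomes $a\,r\,r'v$.
\item The link of $r$ is the cycle $b'v\,a\,b\,r'$. The vertices $a',b',r'$ are symmetric to $a,b,r$.
\end{itemize}
The two old faces are flat and share only $v$. So there are $h_w\in G$ with $\pi_{ww'}=h_{w'}h_w^{-1}$ on their six edges. Put $h_r=h_{r'}=1$ and use the same formula on the new edges. Then all new faces are flat.

After fewer than $3tT$ such steps, every link is a single cycle, and we have a disjoint union of at most $T$ surfaces. Connect them by at most $T-1$ tubes, each joining two different components. The same formula makes the faces of each tube flat.

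We have added at most $27tT+6T\le33tT$ edges to a game with $3t^2T$ edges. So the value has changed by at most $11/t\le\eta$.
\end{proof}

\section{1-Homology Localization on triangulations of 2-manifolds has threshold \texorpdfstring{$1/3$}{1/3}}\label{sec:hom}

Let $\mathcal X_3$ be the class of triangulated surfaces. For $d>3$, let $\mathcal X_d$ be the class of cell decompositions of surfaces whose 1-skeleton is simple and whose faces are bounded by cycles of length at most $d$.

\begin{theorem}\label{thm:hom}
Let $d\ge3$, $k\ge2$ and $0<\varepsilon<s<1$. Consider $\GapHom_{\varepsilon,s}$ over $\ZZ{k}$ on $\mathcal X_d$.
\begin{enumerate}
\item[(a)] If $\displaystyle s\le1-\frac2d-\frac{30}{\varepsilon\log k}$, the problem is $\NP$-hard under randomized reductions.
\item[(b)] If $\displaystyle s>1-\frac2d$, the problem is in $\mathsf P$.
\end{enumerate}
\end{theorem}

The reduction has two steps:
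\[
\ZZ{k}\text{-games}\ \le\ d\text{-regular }\ZZ{k}\text{-games with few short cycles}\ \le\ \text{1-Homology Localization on }\mathcal X_d .
\]
The first is a variant of the configuration model \cite{bollobas}.

\begin{definition}[Random splitting]
Let $\Phi$ be a game and $M$ a positive multiple of $d$. Make $M$ copies of each edge, with the same constraint. Make $n_v=M\deg(v)/d$ copies of each vertex $v$, and give each copy $d$ sockets. Independently for each $v$, match the $M\deg(v)$ ends of edge copies at $v$ to these sockets by a uniformly random bijection. The resulting $d$-regular game $\Psi$ is the \emph{random splitting} of $\Phi$.
\end{definition}

\begin{proposition}\label{prop:split}
Let $\Phi$ be a game with $N$ vertices and alphabet size $k$. Let $d\ge3$, and suppose the random splitting $\Psi$ has $m\ge9k^2N^2$ edges.
\begin{enumerate}
\item[(a)] Always, $\val(\Psi)\ge\val(\Phi)$.
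\item[(b)] If $\val(\Phi)\le\delta<1$, then $\displaystyle\val(\Psi)\le\frac2d+\frac7{\log(1/\delta)}$ with probability at least $1-2^{-m}$.
\item[(c)] The expected number of cycles of length $\ell$ in $\Psi$ is at most $N(9d)^\ell$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:surface}
Fix an Abelian group $A$ and integers $d\ge3$ and $L\ge2$. Let $\Psi$ be a $d$-regular $A$-game with $m$ edges and at most $m/L$ cycles of length at most $2L$. In polynomial time one can construct $X\in\mathcal X_d$ and a 1-cycle $z$ over $A$ with
\[
\big|\opt(X,z)-(1-\val(\Psi))\big|\le55/L .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
For (b), Observation~\ref{obs:tree} shows that no-instances have bounded size.

For (a), let $\Phi$ be an instance of \eqref{eq:start} with $N$ vertices. (The hypothesis implies $\varepsilon\log k>30$, so $k^{-\varepsilon/4}<1/2<1-\varepsilon/2$.) Fix $L$ with $55/L\le\min\{\varepsilon/2,\ 2/(\varepsilon\log k)\}$. Take a random splitting $\Psi$ with polynomially many edges, where
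\[
m\ge\max\{9k^2N^2,\ 20LN(9d)^{2L}\}.
\]
List its cycles of length at most $2L$. Their expected number is at most $2N(9d)^{2L}\le m/(10L)$. If there are more than $m/L$ of them, which has probability at most $1/10$, output the zero cycle on the boundary of a tetrahedron. Otherwise apply Proposition~\ref{prop:surface}.

If $\val(\Phi)\ge1-\varepsilon/2$, the output always has $\opt\le\varepsilon$. If $\val(\Phi)\le k^{-\varepsilon/4}$, then with probability at least $9/10-2^{-m}\ge2/3$ it has
\[
\opt\ge1-\frac2d-\frac{28}{\varepsilon\log k}-\frac{2}{\varepsilon\log k}\ge s .\qedhere
\]
\end{proof}

We turn to the two propositions. The idea behind the first is as follows. A label of frequency $\mu$ contributes a factor of about $1/\mu$ to the number of assignments, and it makes a satisfied edge at that vertex less likely by a factor of about $\mu$. So one satisfied edge per vertex pays for the whole union bound, whatever the size of the alphabet. Every further satisfied edge then costs a factor of about $\delta$.

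\begin{proof}[Proof of Proposition~\ref{prop:split}]
For (a), give every copy of $v$ the label of $v$.

For the other parts we use one estimate. Suppose each of $j$ distinct edge ends is required to land in a prescribed set of vertices, and that the $i$th set is a fraction $\theta_i$ of the copies of the relevant vertex of $\Phi$. Then
\begin{equation}\label{eq:land}
\Pr[\text{all $j$ requirements hold}]\le\prod_{i=1}^j3\theta_i .
\end{equation}
By independence it suffices to check this for ends at one vertex of $\Phi$, with $S$ sockets in all. There are at most $\prod_i\theta_iS$ admissible choices of sockets. Each has probability $1/(S(S-1)\cdots(S-j+1))$, and this denominator is at least $(S!)^{j/S}\ge(S/3)^j$.

\medskip
(b) The vertex set of $\Psi$ is not random, and its size is $n=2m/d\le2m/3$. Consider a partial assignment $x\colon U\to\Sigma$ with $U\subseteq V(\Psi)$. Its \emph{profile} $\mu$ is defined by letting $\mu_v(a)$ be the fraction of the $n_v$ copies of $v$ that lie in $U$ and have label $a$. For a copy $w\in U$ of $v$, write $\mu(w)=\mu_v(x_w)>0$. Put
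\[
W(x)=\prod_{w\in U}\mu(w).
\]
Fix $U$ and a profile $\mu$. The sum of $W(x)$ over all $x$ with this domain and profile is at most $1$, because $\sum_a\mu_v(a)\le1$ for each $v$. There are at most $(n+1)^{kN}$ profiles. Since $\ln(n+1)\le\sqrt m$ and $kN\le\sqrt m/3$, this number is at most $\exp(m/3)\le1.4^m$. Hence
\begin{equation}\label{eq:weights}
\sum_xW(x)\le2^n\cdot1.4^m\le(1.6\cdot1.4)^m .
\end{equation}

Fix $x$, with profile $\mu$. Let $f$ be a copy of the edge $e=(u,v)$, and let $a$ be a label with $\mu_u(a)\mu_v(\pi_ea)>0$. Let $I_{f,a}$ indicate that the tail of $f$ lands on a vertex labeled $a$ and its head on a vertex labeled $\pi_ea$. Define
\[
\lambda_{f,a}=\frac1{\mu_u(a)}+\frac1{\mu_v(\pi_ea)}+\frac1\delta,
\qquad
Z(x)=W(x)\prod_f\Big(1+\sum_a\lambda_{f,a}I_{f,a}\Big),
\]
where sums run over these labels $a$. Since $\pi_e$ is a bijection,
\[
\sum_a\lambda_{f,a}\,\mu_u(a)\mu_v(\pi_ea)\le2+s_e(\mu)/\delta .
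\]
Expand the product in $Z(x)$. Each term involves distinct edges $f$, so \eqref{eq:land} applies to it. Writing $e(f)$ for the edge that $f$ copies, we obtain
\[
\E Z(x)\le W(x)\prod_f\Big(1+9\big(2+s_{e(f)}(\mu)/\delta\big)\Big)\le28^m\,W(x).
\]
The last step uses the AM--GM inequality and Observation~\ref{obs:round}. Together with \eqref{eq:weights} and $28\cdot1.6\cdot1.4<64$, this gives
\begin{equation}\label{eq:moment}
\E\sum_xZ(x)\le2^{6m}.
\end{equation}

Now let $r=7m/\log(1/\delta)$, and suppose some assignment to $\Psi$ satisfies at least $n+r$ edges. Consider the spanning subgraph of satisfied edges. Let $U$ be the union of those of its components that contain a cycle, and let $x$ be the restriction of the assignment to $U$. The other components are trees, so at least $|U|+r$ satisfied edges lie inside $U$.

In each component of $U$, choose a connected spanning subgraph with exactly one cycle. Orient that cycle cyclically and the other chosen edges toward it. Each $w\in U$ now has its own outgoing satisfied edge. The factor of this edge in $Z(x)$ is at least $1/\mu(w)$, so these $|U|$ factors cancel $W(x)$. At least $r$ other factors are at least $1/\delta$, and all the rest are at least 1. Thus $Z(x)\ge\delta^{-r}=2^{7m}$.

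By \eqref{eq:moment} and Markov's inequality, this happens with probability at most $2^{-m}$. As $(n+r)/m=2/d+7/\log(1/\delta)$, part (b) follows.

\medskip
(c) A cycle of length $\ell$, with a starting point and a direction, lies over a closed walk in $\Phi$ with vertices $v_1,\dots,v_\ell$. Given the walk, there are at most $M^\ell$ choices of distinct edge copies and at most $\prod_in_{v_i}$ choices of vertex copies. By \eqref{eq:land}, each choice is realized with probability at most $\prod_i(3/n_{v_i})^2$. So the walk contributes at most $(9d)^\ell\prod_i1/\deg(v_i)$ to the expectation. The product $\prod_i1/\deg(v_i)$ is the probability that a random walk from $v_1$ follows this walk. These products therefore sum to at most $N$.
\end{proof}

For the second proposition, gluing one polygon per vertex of $\Psi$ gives a surface with the right dual graph, but it need not be simplicial, and the constants $c_f$ need not form a cycle. We repair both defects by cutting a few edges.

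\begin{proof}[Proof of Proposition~\ref{prop:surface}]
For each vertex $u$ of $\Psi$, take an oriented $d$-gon $D_u$ and assign its sides bijectively to the edges at $u$. To \emph{glue} an edge $f=(u,v)$ is to identify its two sides, compatibly with the orientations of the polygons. Call the resulting edge $\hat f$, oriented as in $\partial D_u$.

\medskip\noindent\emph{Choosing the edges to glue.}
Given a set of glued edges, form the \emph{corner graph}. Its nodes are the $2m$ corners of the polygons. Each glued edge contributes two arcs, joining the two pairs of corners that it identifies. The components are paths and cycles, and they correspond to the vertices of the glued complex. Traveling along a component gives a non-backtracking walk in $\Psi$, because the two sides at a corner belong to different edges.

Let $C_0$ contain one edge from each cycle of $\Psi$ of length at most $2L$. Then $\Psi-C_0$ has girth greater than $2L$, so every cycle in its corner graph has more than $2L$ nodes. In each component with $\ell>L$ nodes, choose at most $\lceil\ell/L\rceil\le2\ell/L$ arcs whose removal leaves paths with at most $L$ nodes. Let $C$ consist of $C_0$ and the edges contributing these arcs. Then
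\[
|C|\le m/L+4m/L=5m/L .
\]

Glue exactly the edges outside $C$, and call the result $Y$. Its corner graph is a union of paths with at most $L$ nodes each. So $Y$ is an oriented surface with boundary, possibly disconnected, and all its vertices lie on the boundary. It has $2m-2(m-|C|)=2|C|$ vertices and $2|C|$ boundary edges.

\medskip\noindent\emph{The 1-skeleton of $Y$ is simple.}
The polygons around a vertex $p$ of $Y$ form a non-backtracking walk $P$ in $\Psi-C$ with at most $L$ vertices. By the girth bound, $P$ is a path. Hence no polygon has two corners at $p$. So every polygon has $d$ distinct vertices, and there are no loops.

Suppose an edge of $Y$ joins $p$ and $q$, whose paths are $P$ and $Q$. Then $P$ and $Q$ intersect, and $P\cup Q$ has at most $2L$ vertices. So $P\cup Q$ is a tree, and $P\cap Q$ is connected. Every edge of $Y$ joining $p$ and $q$ is a side of a polygon in $P\cap Q$, and each polygon has at most one such side. If $f$ is an edge of $P\cap Q$, then $\hat f$ has endpoints $p$ and $q$, so the two polygons of $f$ share that side. By connectedness, only one edge of $Y$ joins $p$ and $q$.

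When $d=3$, two triangles with the same vertices would therefore be glued along all their sides. This would give parallel edges in $\Psi-C$. So in this case $Y$ is a simplicial complex.

\medskip\noindent\emph{Closing the surface.}
The boundary of $Y$ consists of disjoint cycles of length at least 3, so there are at most $2|C|/3$ of them. Attach a cone to each, with a new apex. This adds $2|C|$ edges. Every component now contains a cone, and hence at least three cone triangles. Join the components in a row by tubes between cone triangles, adding at most $4|C|$ edges.

The result $X$ lies in $\mathcal X_d$, contains every $D_u$ as a face, and has at most $3|C|$ vertices. Besides the $m-|C|$ edges $\hat f$, it has between $4|C|$ and $8|C|$ edges. In particular,
\begin{equation}\label{eq:edges}
m\le|E(X)|\le m+7|C| .
\end{equation}

\medskip\noindent\emph{The cycle.}
Let $z_0=\sum_{f\notin C}c_f\hat f$. For a 2-chain $y$, write $y_u$ for its coefficient on $D_u$. The coefficient of $\hat f$ in $z_0-\partial y$ is $c_f-y_u+y_v$, which vanishes exactly when $(y_u)$ satisfies $f$. The coefficients of $\partial z_0$ sum to zero, so there is a chain $z_1$ supported on a spanning tree of $X$ with $\partial z_1=\partial z_0$. Then $z=z_0-z_1$ is a cycle, and it differs from $z_0$ on at most $3|C|$ edges.

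Suppose $(y_u)$ violates $b$ edges of $\Psi$. Accounting for $C$, for the tree, and for the edges of $X$ not of the form $\hat f$, we get
\[
b-4|C|\le|\supp(z-\partial y)|\le b+11|C| .
\]
Every assignment to $\Psi$ arises from some $y$. Put $\beta=1-\val(\Psi)$ and $\gamma=|C|/m$. Minimizing over $y$ and using \eqref{eq:edges} gives
\[
\beta-11\gamma\le\frac{\beta}{1+7\gamma}-4\gamma\le\opt(X,z)\le\beta+11\gamma .
\]
Since $\gamma\le5/L$, the proposition follows.
\end{proof}

This finishes the proof of Theorem~\ref{thm:hom}. Neither the splitting nor the surface depends on the constants $c_f$, which lets us change the coefficients.

\begin{corollary}\label{cor:Z}
Let $A$ be $\Z$, $\Q$ or $\R$, let $d\ge3$, and let $0<\varepsilon<s<1-2/d$. Then $\GapHom_{\varepsilon,s}$ over $A$ on $\mathcal X_d$ is $\NP$-hard under randomized reductions, even when the input cycle has integer coefficients.
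\end{corollary}

\begin{proof}
Choose $\delta$ and $L$ with $55/L\le\varepsilon/2$ and $7/\log(1/\delta)+55/L\le1-2/d-s$. Start from Theorem~\ref{thm:OWZ} with parameters $\varepsilon/2$ and $\delta$, and run the same reduction. A game with integer constants has the same value over $A$ as over $\Z$, because rounding all variables down preserves every satisfied equation. Hence
\[
\val_\Z(\Phi)\le\val_\Z(\Psi)=\val_A(\Psi)\le\val_{\ZZ{k}}(\Psi).
\]
Apply Proposition~\ref{prop:split} modulo $k$, and Proposition~\ref{prop:surface} over $A$.
\end{proof}

\section{On small coefficient groups}\label{sec:small}

Theorem~\ref{thm:hom}(a) is informative only when $\varepsilon\log k$ is large. Here we find the order of the threshold for every $k$, including the case $k=2$ of Chen and Freedman. The proof combines known ingredients: Theorem~\ref{thm:KKMO}, degree reduction by expanders \cite{PY}, and the thickening of a graph into a surface, as in \cite{BMN}.

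\begin{theorem}\label{thm:smallk}
There are absolute constants $c_1,c_2>0$ with the following property. Let $k\ge2$ and $0<\varepsilon<s<1$, and consider $\GapHom_{\varepsilon,s}$ over $\ZZ{k}$ on triangulated surfaces.
\begin{enumerate}
\item[(a)] If $s\le c_1\min\{1,\sqrt{\varepsilon\log k}\}$, the problem is $\NP$-hard under deterministic reductions.
\item[(b)] If $s\ge c_2\sqrt{\varepsilon\log k}$, the problem is solvable in randomized polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Charikar, Makarychev and Makarychev \cite{CMM} give a randomized polynomial-time algorithm that satisfies a $1-O(\sqrt{\varepsilon\log k})$ fraction of any unique game with alphabet size $k$ and value at least $1-\varepsilon$. Applying it to the dual graph proves (b).

For (a), use Theorem~\ref{thm:KKMO} with $\rho=1-\varepsilon$. Yes-instances have value at least $1-\varepsilon$. For no-instances, note that $1-k\Lambda_\rho(1/k)=\Pr[g'<t\mid g\ge t]$, where $t\ge0$ and $\Pr[g\ge t]=1/k$. Write $g'=\rho g+\sqrt{1-\rho^2}\,h$, with $h$ an independent standard Gaussian. If $t\le g<t+\sqrt\varepsilon$ and $h\le-1$, then $g'<t$. The Gaussian hazard rate is increasing, and at $t$ it is at least $\max\{t,\sqrt{2/\pi}\}=\Omega(\sqrt{\log k})$. So for small $\eta$, no-instances satisfy
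\[
1-\val=\Omega\big(1-\exp(-\Omega(\sqrt{\varepsilon\log k}))\big)=\Omega\big(\min\{1,\sqrt{\varepsilon\log k}\}\big).
\]

Suppose the game has $m$ edges and an optimal assignment violates $b$ of them. Replace each vertex of degree $D$ by $D$ copies, one per edge. Join the copies by equality constraints along a bounded-degree expander multigraph in which every set $S$ of at most $D/2$ copies has at least $2|S|$ outgoing edges. Giving all copies their most frequent label never increases the number of violations, so the minimum is still $b$. Join the components in a row by single edges, which also leaves $b$ unchanged. The game is now connected, has $\Theta(m)$ edges, and has degrees at most an absolute constant $\Delta$.

Fix a triangulated sphere with $\Delta$ pairwise vertex-disjoint marked triangles, and take one copy for each vertex. For each edge $f=(u,v)$, join unused marked triangles of the spheres of $u$ and $v$ by a tube. This gives a triangulated surface $X$ with $6m\le|E(X)|=O(m)$. Let $X_v$ consist of the remaining triangles of the sphere of $v$, together with the tubes of the edges with head $v$. Its dual graph is connected. Let $\gamma_f$ be the 3-cycle at the tail end of the tube of $f$, oriented as in $\partial X_u$, and put $z=\sum_fc_f\gamma_f$.

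If $y$ equals a constant $x_v$ on each $X_v$, then $z-\partial y=\sum_f(c_f-x_u+x_v)\gamma_f$. So some representative has $3b$ edges. For an arbitrary $y$, let $x_v$ be any value that $y$ takes on $X_v$. If $y$ is not constant on $X_v$, then $z-\partial y$ is nonzero on an interior edge of $X_v$; charge the at most $\Delta$ violations at $v$ to that edge. Every other violated edge $f$ puts $\gamma_f$ in the support. So every representative has at least $b/\Delta$ edges. Thus $\Omega(b/m)\le\opt(X,z)\le b/m$, which proves (a).
\end{proof}

Fix $0<s<1/3$. By Theorems~\ref{thm:hom} and~\ref{thm:smallk}, unless $\NP\subseteq\mathsf{BPP}$, the least $k$ for which $\GapHom_{\varepsilon,s}$ on triangulated surfaces is $\NP$-hard under randomized reductions is $2^{\Theta(1/\varepsilon)}$ as $\varepsilon\to0$.

\section{Future directions}\label{sec:future}

\paragraph{Derandomization.}
Proposition~\ref{prop:split} is the only step of our reductions that uses randomness. Without it, our gap for homology on triangulations is $\varepsilon$ versus the absolute constant $c_1$ of Theorem~\ref{thm:smallk}.

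\begin{question}
For all $0<\varepsilon<s<1/3$, is there a $k$ such that $\GapHom_{\varepsilon,s}$ over $\ZZ{k}$ on triangulated surfaces is $\NP$-hard under deterministic reductions?
\end{question}

\paragraph{The approach to the threshold.}
For fixed $\varepsilon$ we have found the limit of the homology threshold as $k\to\infty$, but only an upper bound on its distance from that limit.

\begin{question}
Is the term $30/(\varepsilon\log k)$ in Theorem~\ref{thm:hom} of the right order, or can it be replaced by $k^{-\Omega(\varepsilon)}$, as for cohomology?
\end{question}

\end{document}
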